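\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title[Convergence of series and reflected sums]
{A short proof of the Cuny--Fan convergence theorem by means of reflected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Cuny and Fan on the almost everywhere convergence of general function series, for all $1<p<\infty$ and with constants no larger than theirs. It is a one-step induction on the reflected partial sums, and it treats increasing and decreasing filtrations together. The applications to ergodic series and to lacunary dilated series follow without Burkholder's inequality, under weaker hypotheses when $p>2$.
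\end{abstract}

\maketitle

\section{Introduction}

Two families of series lie behind this note: the dilated series $\sum a_kf(n_kx)$, where $f$ is periodic and $(n_k)$ is an increasing sequence of integers, and the ergodic series $\sum a_kf(T^kx)$, where $T$ preserves a probability measure. In both cases one asks which $f$ make the series converge almost everywhere (a.e.) for all $(a_k)\in\ell^2$. The history is given in \cite{BW} and \cite{Fan}.

Cuny and Fan \cite{CF} attack both questions with one general theorem. Let $(\A_n)_{n\ge0}$ be an increasing filtration of a probability space $(\Omega,\A,\P)$, with $\A_0$ trivial and $\bigvee_n\A_n=\A$. Put
$$
\E^n=\E(\cdot|\A_n),\qquad \DD_n=\E^{n+1}-\E^n\quad(n\ge0),\qquad \DD_n=0\quad(n<0).
$$
With the last convention, their two hypotheses (the terms $k\ge0$ and $k<0$ below) can be written as one.

\medskip
\noindent{\bf Theorem A} (\cite{CF}).
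{\it Let $(Z_n)_{n\ge0}$ be centered random variables in $L^2$ such that
$$
\sum_{k\in\Z}\Big(\sum_{n\ge0}\|\DD_{n+k}Z_n\|_2^2\Big)^{1/2}<\infty .
$$
Then $\sum Z_n$ converges a.e. and in $L^2$.}
\medskip

The full result, \cite[Theorem 5]{CF}, is stated in $L^p$ for $1<p<\infty$ and includes a maximal inequality with constant
$$
K_p=\frac p{p-1}\,\kappa_p,\qquad \kappa_p=\max(1,\sqrt{p-1}).
$$
We prove all of it in Theorem \ref{increasing}, with the constant $\min(2\kappa_p,K_p)$. Its counterpart for decreasing filtrations is Theorem \ref{decreasing}.

For each $k$, the diagonal $d_n=\DD_{n+k}Z_n$ is a sequence of martingale differences. We keep this observation from \cite{CF}; it goes back at least to McLeish \cite{McL} (see \cite[Proposition 8]{MPU}). The analytic content of the theorem lies in the estimate of one diagonal. For this, \cite{CF} quotes Doob's maximal inequality and the inequalities of von Bahr--Esseen and Rio, and applies them in turn to an adapted part and a conditionally centered part of the series.

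Here is our argument for $p=2$. Let $S_n=d_0+\dots+d_n$ be real, and $S_{-1}=0$. The \emph{reflected sum} $R_n=S_n-\min_{m\le n}S_m$ satisfies $R_n=(R_{n-1}+d_n)^+$. By Pythagoras' theorem,
$$
\E R_n^2\le\E(R_{n-1}+d_n)^2=\E R_{n-1}^2+\E d_n^2 .
$$
The same holds for $R'_n=\max_{m\le n}S_m-S_n$. But $R_n+R'_n$ is the oscillation of the whole path up to time $n$, whose norm is therefore at most $2(\sum\|d_m\|_2^2)^{1/2}$. The oscillation is exactly what Cauchy's criterion asks for, and summing over $k$ gives Theorem A.

For other $p$, Taylor's formula replaces Pythagoras' theorem. We use no stopping time, no weak type estimate and no theorem on the a.e. convergence of martingales. Since the oscillation is invariant under time reversal, decreasing filtrations need no further argument. The applications \cite[Theorems C and E]{CF} also become shorter.

\medskip
\noindent{\bf Theorem B} (\cite{CF}).
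{\it Let $(a_k)\in\ell^2$.

{\rm(i)} If $L$ is the transfer operator of $T$, $f\in L^2$ and $\sum_{m\ge1}m^{-1/2}\|L^mf\|_2<\infty$, then $\sum a_kf(T^kx)$ converges a.e.

{\rm(ii)} If $\inf n_{k+1}/n_k>1$, and $f\in L^2(\R/\Z)$ has mean zero and a modulus of continuity satisfying $\sum_{m\ge1}m^{-1/2}\omega_2(2^{-m},f)<\infty$, then $\sum a_kf(n_kx)$ converges a.e.}
\medskip

In the $L^p$ versions with $2<p\le\infty$, our proof keeps the weight $m^{-1/2}$, where \cite{CF} requires $m^{-1/p}$.

The tools are old; what we offer is their combination. The recursion for $R_n$ is Lindley's \cite{Lin}. It drives Garsia's proof of the maximal ergodic theorem \cite{Gar}, and Newman and Wright \cite{NW} and Shao \cite{Shao} used recursions of this kind to bound moments of maxima under positive and negative association. The squares of $R$ and $R'$ appear, for Brownian motion, in the study of the diameter of a martingale by Dubins, Gilat and Meilijson \cite{DGM}. The case $p>2$ of Lemma \ref{step} is due to Pinelis \cite{Pin} and Rio \cite{Rio}. Finally, for $p>2$ reflection gives the constant $2\kappa_p$. To lower it to $K_p$ we include the classical telescoping proof of Doob's inequality (compare \cite{ABPST}), on which nothing else depends.

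Section \ref{SectInc} contains the proof of the main theorem, followed by a practical criterion. Section \ref{SectDec} transfers both to decreasing filtrations. Sections \ref{SectErg} and \ref{SectDil} deal with ergodic and dilated series. We do not revisit the results of \cite{CF} on divergence, Davenport series and Riesz products.

\section{Analysis along an increasing filtration}\label{SectInc}

Unless otherwise stated $1<p<\infty$, and always $r=\min(2,p)$. Random variables are real; the complex case is covered by the remark after Proposition \ref{one}. For $Z=(Z_n)_{n\ge0}\subset L^p$, write $S_{-1}=0$, $S_n=Z_0+\dots+Z_n$ and
$$
S^*(Z)=\sup_n|S_n|,\quad V(Z)=\sup_{m,n\ge-1}|S_n-S_m|,\quad
\sigma(Z)=\Big(\sum_n\|Z_n\|_p^r\Big)^{1/r}.
$$
Thus $S^*\le V$. We call $(d_n)\subset L^p$ a \emph{direct difference sequence} if $\E(d_n|d_m,\,m<n)=0$ for all $n$, and a \emph{reversed} one if $\E(d_n|d_m,\,m>n)=0$ for all $n$. Each property survives when some of the terms are replaced by $0$.

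\subsection{Reflected sums}

\begin{lem}\label{step}
Let $X,Y\in L^p$ with $\E(Y|X)=0$. If $X\ge0$, then
$$
\|(X+Y)^+\|_p^r\le\|X\|_p^r+\kappa_p^r\|Y\|_p^r .
$$
If $p>2$, the right side even bounds $\|X+Y\|_p^2$, for $X$ of any sign.
\end{lem}

\begin{proof}
If $p\le2$, then $\psi(u)=(u^+)^{p-1}$ satisfies $|\psi(u)-\psi(v)|\le|u-v|^{p-1}$. Hence
$$
((X+Y)^+)^p-X^p-pX^{p-1}Y=p\int_0^1\big(\psi(X+tY)-\psi(X)\big)Y\,dt\le|Y|^p,
$$
and we take expectations.

If $p>2$, we may assume $\|X\|_p>0$. The function $\varphi(t)=\E|X+tY|^p$ is convex and $C^2$ with $\varphi'(0)=0$, so it is positive. H\"older's inequality gives $\varphi''\le p(p-1)\varphi^{1-2/p}\|Y\|_p^2$. As $2/p<1$,
$$
(\varphi^{2/p})''\le\tfrac2p\,\varphi^{2/p-1}\varphi''\le2(p-1)\|Y\|_p^2,
$$
and Taylor's formula on $[0,1]$ concludes.
\end{proof}

\begin{prop}\label{one}
{\rm(a)} Every direct or reversed difference sequence $d$ satisfies $\|V(d)\|_p\le2\kappa_p\,\sigma(d)$.

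{\rm(b)} If $d$ is direct, then also $\|S^*(d)\|_p\le K_p\,\sigma(d)$.
\end{prop}

\begin{proof}
By monotone convergence, we may suppose that $d_n=0$ for $n>N$.

(a) Reversing the order of $d_0,\dots,d_N$ changes neither $V(d)$ nor $\sigma(d)$, so let $d$ be direct. Set
$$
R_n=S_n-\min_{-1\le m\le n}S_m,\qquad R'_n=\max_{-1\le m\le n}S_m-S_n .
$$
Then $R_{-1}=R'_{-1}=0$ and
$$
R_n=(R_{n-1}+d_n)^+,\qquad R'_n=(R'_{n-1}-d_n)^+,\qquad V(d)=R_N+R'_N .
$$
Both $R_{n-1}$ and $R'_{n-1}$ are nonnegative functions of $d_0,\dots,d_{n-1}$. By Lemma \ref{step} and induction, $\|R_N\|_p$ and $\|R'_N\|_p$ are at most $\kappa_p\sigma(d)$.

(b) For $p\le2$ this follows from (a), since $2\kappa_p\le K_p$. Let $p>2$ and $M_n=\max_{-1\le m\le n}|S_m|$. For $0\le a\le b$ we have $\frac{p-1}p(b^p-a^p)=\int_a^bt\,d(t^{p-1})\le b(b^{p-1}-a^{p-1})$. Moreover $M_n=|S_n|$ whenever $M_n>M_{n-1}$, and $|S_n|\le\E(|S_N|\,|\,d_0,\dots,d_n)$. Therefore
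$$
\frac{p-1}p\,\E M_N^p\le\sum_{n=0}^N\E\big(|S_n|(M_n^{p-1}-M_{n-1}^{p-1})\big)\le\E\big(|S_N|M_N^{p-1}\big).
$$
By H\"older's inequality $\|M_N\|_p\le\frac p{p-1}\|S_N\|_p$, and $\|S_N\|_p\le\kappa_p\sigma(d)$ by Lemma \ref{step}.
\end{proof}

\noindent{\bf Remark.} A standard device extends the proposition, and so all that follows, to complex variables with the same constants. Apply it to $d'_n=\mathrm{Re}(e^{i\theta}d_n)$, where $\theta$ is uniform on $[0,2\pi]$ and independent of $d$. With $c=\|\cos\theta\|_p$, integration in $\theta$ gives $\sigma(d')=c\,\sigma(d)$ and $\|V(d')\|_p\ge c\|V(d)\|_p$, and likewise for $S^*$.

\subsection{General series $\sum Z_n$}

\begin{prop}\label{sum}
Let $(d^k)_k$ be a countable family of direct or reversed difference sequences with $\Sigma=\sum_k\sigma(d^k)<\infty$, and let $Z_n=\sum_kd^k_n$. Then $\sum Z_n$ converges a.e. and in $L^p$, and $\|V(Z)\|_p\le2\kappa_p\Sigma$. If all the $d^k$ are direct, then also $\|S^*(Z)\|_p\le K_p\Sigma$.
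\end{prop}

\begin{proof}
Since $\sum_k\|d^k_n\|_p\le\Sigma$, the series defining $Z_n$ converges absolutely a.e. So $V(Z)\le\sum_kV(d^k)$ and $S^*(Z)\le\sum_kS^*(d^k)$, and Proposition \ref{one} gives both bounds. Replacing the terms of index $n\le j$ by $0$, the first bound becomes
$$
\Big\|\sup_{m,n\ge j}|S_n-S_m|\Big\|_p\le2\kappa_p\sum_k\Big(\sum_{n>j}\|d^k_n\|_p^r\Big)^{1/r}.
$$
The right side tends to $0$ as $j\to\infty$, by dominated convergence. The supremum decreases with $j$, so it tends to $0$ a.e. as well as in $L^p$. This is Cauchy's criterion.
\end{proof}

\begin{theo}\label{increasing}
Let $(Z_n)_{n\ge0}\subset L^p$ be centered. For $0\le N\le\infty$, put
$$
\Sigma_N=\sum_{k\in\Z}\Big(\sum_{n=0}^N\|\DD_{n+k}Z_n\|_p^r\Big)^{1/r}.
$$
Then
$$
\Big\|\sup_{n\le N}|S_n|\Big\|_p\le\min(2\kappa_p,K_p)\,\Sigma_N .
$$
If $\Sigma_\infty<\infty$, then $\sum Z_n$ converges a.e. and in $L^p$, and $S^*(Z)\in L^p$.
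\end{theo}

\begin{proof}
The $\E^j$ are contractions and $\bigcup_jL^p(\A_j)$ is dense in $L^p$, so $\E^jZ_n\to Z_n$ in $L^p$. As $\E^0Z_n=0$, we get $Z_n=\sum_{k\in\Z}d^k_n$ in $L^p$, where $d^k_n=\DD_{n+k}Z_n$. If $n+k<0$, then $d^k_n=0$. Otherwise $d^k_n$ is $\A_{n+k+1}$-measurable and $\E^{n+k}d^k_n=0$. So each $d^k$ is a direct difference sequence. When $\Sigma_N<\infty$, apply Proposition \ref{sum} with the terms of index $n>N$ replaced by $0$.
\end{proof}

This completes the proof of \cite[Theorem 5]{CF}, and of Theorem A.

\medskip
\noindent{\bf Remark.} For $1<p<2$, the value $K_p$ is derived in \cite{CF} from the von Bahr--Esseen inequality with constant $1$, which fails for general martingales (see \cite{Pin2} for the best constant). Indeed, let $\eta$ be a symmetric sign. Let $\xi$ be independent of $\eta$, equal to $-2$ with probability $\delta$ and to $2\delta/(1-\delta)$ otherwise. Then, for small $\delta$,
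$$
\E|\eta+\eta\xi|^p-\E|\eta|^p-\E|\eta\xi|^p=(2p-2^p)\delta+o(\delta)>0 .
$$
Theorem \ref{increasing} shows that the stated maximal inequality is nevertheless true, even with the constant $2$.

\subsection{A practical criterion for $\sum a_nW_n$}

In applications one controls conditional expectations rather than single differences $\DD_jW_n$. In \cite{CF}, Burkholder's inequality bridges the gap. We avoid it by using whole bands of diagonals in Proposition \ref{sum}. This is close in spirit to the dyadic argument of Peligrad, Utev and Wu \cite{PUW} for stationary sums. Put $\A_j=\A_0$ for $j<0$.

\begin{theo}\label{criterion}
Let $1<p\le\infty$ and $(W_n)_{n\ge0}\subset L^p$. Suppose that
\begin{equation}\label{mix}
\|W_n-\E^{n+m}W_n\|_p+\|\E^{n-m}W_n\|_p\le\varepsilon_m\qquad(n,m\ge0),
\end{equation}
where $(\varepsilon_m)$ is non-increasing and $\Delta=\sum_{m\ge0}(m+1)^{-1/r}\varepsilon_m<\infty$. Let $a\in\ell^r$ and $Z_n=a_nW_n$. Then $\sum Z_n$ converges a.e. If $p<\infty$, it converges in $L^p$ and
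$$
\|V(Z)\|_p\le16\,\kappa_p\,\Delta\,\|a\|_{\ell^r}.
$$
If $p=\infty$, then $\E\exp(\beta V(Z)^2)<\infty$ for every $\beta>0$.
\end{theo}

\begin{proof}
Let $p<\infty$. The points $\pm(2^\ell-1)$, $\ell\ge0$, cut the line into intervals, two of each length $2^\ell$. To such an interval $[s,t]$ attach
$$
B_n=(\E^{n+t}-\E^{n+s})W_n,\qquad\text{so that}\quad\|B_n\|_p\le2\varepsilon_{2^\ell-1}.
$$
Since $\varepsilon_m\to0$, these pieces add up to $W_n$ in $L^p$. As $B_n$ is $\A_{n+t}$-measurable and $\E^{n+s}B_n=0$, the sequence $(a_nB_n)$ is the sum of $2^\ell$ direct difference sequences, one supported on each residue class modulo $2^\ell=t-s$. By H\"older's inequality, their values of $\sigma$ have sum at most $2^{\ell(1-1/r)}\cdot2\varepsilon_{2^\ell-1}\|a\|_{\ell^r}$. So Proposition \ref{sum} applies with
$$
\Sigma\le4\|a\|_{\ell^r}\sum_{\ell\ge0}2^{\ell(1-1/r)}\varepsilon_{2^\ell-1}\le8\Delta\|a\|_{\ell^r}.
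$$
For the last step, group the terms of $\Delta$ with $2^{\ell-1}<m+1\le2^\ell$.

If $p=\infty$, the result for the exponent $2j$ gives $\E V(Z)^{2j}\le(512\,j\Delta^2\|a\|_{\ell^2}^2)^j$. Since $j^j\le e^jj!$, we get $\E\exp(2\beta V(Z)^2)<\infty$ when $\|a\|_{\ell^2}$ is small enough. A general $a$ reduces to this case after discarding finitely many terms, which changes $V(Z)$ by a bounded amount.
\end{proof}

\section{Analysis along a decreasing filtration}\label{SectDec}

Let $(\B_n)$ be decreasing, with $\B_n=\A$ for $n\le0$ and $\B_\infty=\bigcap_n\B_n$. Put $\E_n=\E(\cdot|\B_n)$ and $\dd_n=\E_n-\E_{n+1}$.

\begin{theo}\label{decreasing}
Let $(Z_n)_{n\ge0}\subset L^p$ with $\E_\infty Z_n=0$. For $0\le N\le\infty$,
$$
\Big\|\sup_{n\le N}|S_n|\Big\|_p\le2\kappa_p\sum_{k\in\Z}\Big(\sum_{n=0}^N\|\dd_{n+k}Z_n\|_p^r\Big)^{1/r}.
$$
If the right side is finite for $N=\infty$, then $\sum Z_n$ converges a.e. and in $L^p$.
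\end{theo}

\begin{proof}
The decreasing orthogonal projections $\E_j$ converge strongly to $\E_\infty$ in $L^2$. They do so in $L^p$ too, by approximation with bounded variables. Hence $Z_n=\sum_k\dd_{n+k}Z_n$. Each $(\dd_{n+k}Z_n)_n$ is a reversed difference sequence, and Proposition \ref{sum} applies as before.
\end{proof}

This is \cite[Theorem 13]{CF}, with $2\kappa_p$ in place of $2K_p$. (The $L^r$ norms printed on the right side there must be read as $L^p$ norms.) Likewise, Theorem \ref{criterion} remains true when \eqref{mix} is replaced by
\begin{equation}\label{mixdec}
\|W_n-\E_{n-m}W_n\|_p+\|\E_{n+m}W_n\|_p\le\varepsilon_m\qquad(n,m\ge0).
\end{equation}
In its proof one takes $B_n=(\E_{n+s}-\E_{n+t})W_n$, and the residue classes give reversed difference sequences.

\section{Application to ergodic series}\label{SectErg}

Let $T$ preserve the probability space $(X,\B,\mu)$. Its transfer operator $L$ is determined by $\int g\,Lf\,d\mu=\int(g\circ T)f\,d\mu$ for all bounded $g$.

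\begin{theo}\label{ergodic}
Let $1<p\le\infty$, and let $(f_n)\subset L^p(\mu)$ satisfy
$$
\sum_{m\ge0}(m+1)^{-1/r}\sup_n\|L^mf_n\|_p<\infty .
$$
Then the conclusions of Theorem \ref{criterion} hold for $W_n=f_n\circ T^n$.
\end{theo}

\begin{proof}
Take $\B_n=T^{-n}\B$ for $n\ge0$. Then $W_n$ is $\B_n$-measurable, and integration against $g\circ T^{n+m}$ shows that $\E_{n+m}W_n=(L^mf_n)\circ T^{n+m}$. So \eqref{mixdec} holds with $\varepsilon_m=\sup_n\|L^mf_n\|_p$, which is non-increasing because $L$ is a contraction of $L^p$.
\end{proof}

This gives Theorem B(i) and \cite[Theorem 15]{CF}. The term $m=0$, namely $\sup_n\|f_n\|_p<\infty$, is not written in the latter statement but is needed there too, as one sees by taking $f_n=c_nf$ with $Lf=0$ and $c_n$ large.

\section{Application to dilated series}\label{SectDil}

For $f\in L^p(\R/\Z)$, let $\omega_p(\delta,f)=\sup_{0\le t\le\delta}\|f(\cdot+t)-f\|_p$.

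\begin{theo}\label{dilated}
Let $1<p\le\infty$, and let $f\in L^p(\R/\Z)$ have mean zero and satisfy
$$
\sum_{j\ge1}j^{-1/r}\omega_p(2^{-j},f)<\infty .
$$
Let $(n_k)_{k\ge1}$ be positive integers with $n_{k+1}/n_k\ge q>1$. Then the conclusions of Theorem \ref{criterion} hold for $W_0=0$ and $W_k=f(n_k\,\cdot)$, $k\ge1$.
\end{theo}

\begin{proof}
For $k\ge1$, let $h_k$ be the power of $1/2$ with $1\le n_kh_k<2$, and let $\A_k$ be generated by the dyadic intervals $I$ of length $h_k$. For $p<\infty$ and $g\in L^p$, Jensen's inequality gives
$$
\|g-\E^kg\|_p^p\le\sum_I\frac1{h_k}\int_I\int_I|g(x)-g(y)|^p\,dx\,dy\le\frac2{h_k}\int_0^{h_k}\|g(\cdot+t)-g\|_p^p\,dt .
$$
Thus $\|g-\E^kg\|_p\le2\omega_p(h_k,g)$, and the case $p=\infty$ follows in the limit. In particular,
$$
\|W_k-\E^{k+m}W_k\|_p\le2\omega_p(n_kh_{k+m},f)\le2\omega_p(2q^{-m},f).
$$
Next, $f$ has mean zero, so its integral over any interval has modulus at most $\|f\|_1$. Hence
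$$
|\E^{k-m}W_k|\le\frac{\|f\|_1}{n_kh_{k-m}}\le q^{-m}\|f\|_1\qquad(m<k),
$$
while $\E^{k-m}W_k=0$ for $m\ge k$. So \eqref{mix} holds with $\varepsilon_m=2\omega_p(2q^{-m},f)+q^{-m}\|f\|_1$. Choose an integer $s$ with $q^s\ge4$. Then $2q^{-m}\le2^{-j}$ for $j\ge1$ and $sj\le m<s(j+1)$, which shows that $\Delta<\infty$.
\end{proof}

This gives Theorem B(ii), as well as the a.e. convergence and the maximal estimates of \cite[Theorem 17]{CF}.

\end{document}
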